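\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption (#1).}}{\par\medskip}
\numberwithin{equation}{section}

\title{Travelling Fronts, Invasion and Blocking for Bistable Lattices with Indefinite Infinite Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bistable lattice differential equations on $\Z^d$ with symmetric infinite range interactions of mixed sign, for which there is no comparison principle. For any coupling strength and any direction, rational or not, we show that a travelling front connects the two stable states unless the ground state is held back by a stationary solution. We also show that the absence of such blocking states is necessary and sufficient for a large patch of the ground state to invade arbitrary bounded surroundings. The invasion then has linear speed and converges exponentially.

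For the Nagumo equation with an elliptic coupling and large grid spacing $h$, we deduce that propagation fails at detuning parameters of the exact order $1/h$. For an explicit class of frustrated lattices we recover the classical alternative between travelling fronts and monotone standing fronts.
\end{abstract}

\section{Introduction}

Interactions in spatially extended media are often attractive at one distance and repulsive at another. This occurs in Ising-type models for phase transitions \cite{BCC} and in chains with competing first and second neighbour bonds \cite{VVZ}. It also occurs in numerical analysis, because symmetric stencils for the Laplacian of order higher than two contain negative weights. In all these cases the maximum principle is lost, and with it the main tool for deciding whether one stable phase displaces another. This paper gives a criterion that does not rely on it.

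\paragraph{The Nagumo lattice}
Consider the lattice differential equation (LDE)
\begin{equation}\label{eq:lde}
\dot u_j=[\D u]_j+g(u_j),\qquad [\D u]_j=\sum_{k\in\Z^d}\gamma_k(u_{j+k}-u_j),\qquad j\in\Z^d .
\end{equation}
The nonlinearity is bistable, the prototype being the cubic
\begin{equation}\label{eq:cubic}
g(u)=u(1-u)(u-a),\qquad 0<a<\tfrac12 .
\end{equation}
For a unit vector $\theta\in\R^d$, the Ansatz $u_j(t)=\phi(j\cdot\theta+ct)$ leads to the functional differential equation of mixed type (MFDE)
\begin{equation}\label{eq:mfde}
c\phi'(\xi)=[\D_\theta\phi](\xi)+g(\phi(\xi)),\qquad
[\D_\theta\phi](\xi)=\sum_{k}\gamma_k\big[\phi(\xi+k\cdot\theta)-\phi(\xi)\big].
\end{equation}

For nonnegative coefficients of finite range the picture is classical \cite{Zinner,MP}. Every direction carries a monotone solution that connects $0$ to $1$, with a uniquely determined speed. This speed can vanish \cite{Keener}, in a way that depends delicately on $\theta$ \cite{HMP}. When it is positive in all directions, large patches of the state $1$ spread; see \cite{AW} for the continuum and \cite{HHV} for the planar lattice. A nonzero speed is also the starting point for the construction of FitzHugh--Nagumo pulses \cite{HS,FS2}.

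\paragraph{Indefinite interactions}
Much less is known if some $\gamma_k$ are negative. Bates, Chen and Chmaj \cite{BCC} treated coefficients $h^{-2}\bar\gamma_k$ on $\Z$ under an ellipticity condition, and obtained travelling fronts for sufficiently small $h$ by perturbing from the Nagumo PDE. Van Vleck and Zhang \cite{VZ} perturbed from more general limiting systems. For a piecewise linear nonlinearity, explicit computations show that periodic patterns can propagate into a stable constant state \cite{VVZ}.

Bakker and van den Berg \cite{BvdB} built a Conley--Floer homology that needs neither signs nor smallness. It forces connections between equilibria at each prescribed speed. For a bistable nonlinearity, however, the connections that it counts involve the unstable state $a$.

The linear theory is further ahead. Faye and Scheel \cite{FS} established the Fredholm properties of MFDEs with infinite range, and Schouten-Straatman and Hupkes \cite{SSH} constructed exponential dichotomies for them, including for coefficients of mixed sign. The Nagumo examples in \cite[\S6.2]{SSH} take the front as given, and in the mixed sign case its existence is quoted from \cite{BCC} for small $h$. To our knowledge, no general existence or invasion theorem is available for \eqref{eq:lde} outside perturbative regimes.

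\paragraph{Blocking states}
We identify a single obstruction to both phenomena. A \emph{blocking state} is a bounded stationary solution $u\not\equiv1$ that tends to $1$ as $j\cdot\theta\to\infty$. Nothing is required on the other side, where $u$ may form a pattern. For nonnegative coefficients, a blocking state exists exactly when there is a standing front, so we recover the usual notion of pinning. For mixed signs this equivalence can fail.

\paragraph{Invasion}
We prove that the state $1$ invades if and only if there are no blocking states. Localized energies are a standard substitute for the comparison principle in gradient systems, and we take this idea from Gallay and Slijep\v{c}evi\'c \cite{GS} and Risler \cite{Risler}. The new ingredient is a lower bound for the dissipation.

Without blocking, every boundary point of the region occupied by $1$ dissipates energy at a definite rate. For a weight with length scale $L$, an isoperimetric inequality turns this into a decay rate of order $L^{-1}$. The error caused by the weight is only of order $L^{-2}$.

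\paragraph{Travelling fronts}
We do not continue the bistable front itself, since that would require control of blocking along a whole homotopy. Instead we continue a front from $a$ to $1$, starting at a large speed and slowing down. This front either splits, which produces a front from $0$ to $1$, or survives at all speeds.

The idea goes back to phase plane shooting \cite{AW}, and a related comparison between large and small speeds was used for fourth order equations in \cite{BHV}. Here there is no phase space and the limit $c\to0$ is singular. We show in \S\ref{sec:fronts} that arbitrarily slow fronts force a blocking state in the same direction. In irrational directions this requires a counting argument, because the profile can have thin spikes that are invisible in the limit.

\paragraph{Scope}
In \S\ref{sec:cubic} we rule out blocking for the cubic in explicit, nonperturbative parameter ranges. We make no claims about the monotonicity, uniqueness or stability of the travelling fronts. We also leave open whether, under our general assumptions, a blocked direction always carries either a travelling or a standing front.

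\section{Main Results}

We write $|\cdot|$ for the Euclidean norm on $\R^d$ and impose the following conditions.

\begin{assumption}{H$\gamma$}
We have $\gamma_{-k}=\gamma_k\in\R$ and $\gamma_0=0$. There exists $\tilde\eta>0$ for which $\sum_k|\gamma_k|e^{\tilde\eta|k|}<\infty$.
\end{assumption}

\begin{assumption}{Hg}
The function $g\in C^2(\R)$ has exactly three zeroes $0<a<1$, with $g'(0)<0$, $g'(a)>0$ and $g'(1)<0$. In addition, $\int_0^1g>0$ and $g(u)/u\to-\infty$ as $|u|\to\infty$.
\end{assumption}

We introduce the quantities
\[
m_0=\sum_k|\gamma_k|,\qquad m_1=\sum_k|k||\gamma_k|,\qquad
A(z)=\sum_k\gamma_k\big(1-\cos(k\cdot z)\big),\qquad W(u)=\int_u^1g .
\]
Here $A$ is the symbol of $-\D$. On account of (Hg) we have $0=W(1)<W(0)<W(a)$ and
\[
\lambda:=\inf_{u\neq1}\frac{2W(u)}{(u-1)^2}>0 .
\]
Our third condition ensures that $1$ is also the ground state of the coupled system. It holds for all coupling strengths if $A\ge0$.

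\begin{assumption}{HS}
We have $\min A>-\lambda$.
\end{assumption}

\begin{definition}
A \emph{travelling front} in the direction $\theta$ is a $C^1$-solution of \eqref{eq:mfde} with $c>0$, $\phi'\in L^2(\R)$ and
\begin{equation}\label{eq:limits}
\phi(-\infty)=0,\qquad\phi(+\infty)=1 .
\end{equation}
If instead $\phi(-\infty)=a$, we speak of a \emph{monostable front}. A \emph{standing front} is a bounded function that satisfies \eqref{eq:limits} and solves \eqref{eq:mfde} with $c=0$ at every $\xi\in\R$.
\end{definition}

\begin{definition}
A \emph{blocking state} in the direction $\theta$ is a bounded stationary solution $u\not\equiv1$ of \eqref{eq:lde} for which $\sup_{j\cdot\theta\ge R}|u_j-1|\to0$ as $R\to\infty$.
\end{definition}

Every standing front yields the blocking state $u_j=\phi(j\cdot\theta)$.

\subsection{Fronts and invasion}

\begin{theorem}[see \S\ref{sec:fronts}]\label{thm:front}
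Assume that (H$\gamma$), (Hg) and (HS) hold and pick any unit vector $\theta\in\R^d$. Then there is a travelling front in the direction $\theta$ or a blocking state in the direction $\theta$.
\end{theorem}

\begin{theorem}[see \S\ref{sec:invasion}]\label{thm:invasion}
Assume that (H$\gamma$), (Hg) and (HS) hold. Then the following statements are equivalent.
\begin{itemize}
\item[(i)] There is no blocking state in any direction.
\item[(ii)] For each $M>0$ there are positive constants $\eps$, $R$, $C$, $\nu$ and $c_*$ so that every solution of \eqref{eq:lde} in $\ell^\infty(\Z^d)$ with $\nrm{u(0)}_\infty\le M$ and $\sup_{|j|\le R}|u_j(0)-1|\le\eps$ satisfies
\begin{equation}\label{eq:spread}
|u_j(t)-1|\le Ce^{\nu(|j|-c_*t)},\qquad j\in\Z^d,\quad t\ge0 .
\end{equation}
\end{itemize}
In this case, the speeds of all travelling and monostable fronts admit a positive lower bound that is independent of $\theta$.
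\end{theorem}

Blocking states cannot be replaced by standing fronts in item (i); see Lemma \ref{lem:example}.

\subsection{The cubic nonlinearity}

We first consider the ellipticity condition of \cite{BCC} in $d$ dimensions. It states that the symbol is positive outside $2\pi\Z^d$ and has a positive definite Hessian at the origin.

\begin{assumption}{HE}
We have $\gamma_k=h^{-2}\bar\gamma_k$ with $h>0$. The coefficients $\bar\gamma$ satisfy (H$\gamma$), and their symbol satisfies $\bar A(z)\ge2D\sum_{i=1}^d(1-\cos z_i)$ for some $D>0$.
\end{assumption}

\begin{theorem}[see \S\ref{sec:elliptic}]\label{thm:cubic}
Assume (HE) and let $g$ be the cubic \eqref{eq:cubic}. Then there are constants $\kappa\in(0,\frac12)$ and $K>0$, which depend only on $\bar\gamma$, so that the following holds.
\begin{itemize}
\item[(i)] If $a\le\kappa\min\{1,h^{-1}\}$, then there are no blocking states. In particular, the state $1$ invades and every direction carries a travelling front.
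\item[(ii)] If $a\ge Kh^{-1}$, then every direction carries a standing front.
\item[(iii)] For each $h>0$ there is $c_h>0$ with the following property. For every $\theta$ and every $c\in(0,c_h]$, there is $a\in(0,\frac12)$ for which a travelling front with speed $c$ exists in the direction $\theta$.
\item[(iv)] If $d=1$, then for each $a\in(0,\frac12)$ there are no blocking states when $h$ is sufficiently small.
\end{itemize}
\end{theorem}

Item (iv) shows that Theorem \ref{thm:front} includes the small $h$ existence statement of \cite{BCC} for the cubic and exponentially decaying coefficients, while Theorem \ref{thm:invasion} adds invasion in that regime. Our last theorem covers all $a$. It applies when the stationary problem retains an order structure, although \eqref{eq:lde} and \eqref{eq:mfde} need not.

\begin{theorem}[see \S\ref{sec:hidden}]\label{thm:hidden}
Assume (H$\gamma$), let $g$ be the cubic \eqref{eq:cubic} and write $m_-=\sum_k\max\{-\gamma_k,0\}$. Suppose that for some $\Lambda\ge1+8m_-$ we have $\Lambda+A>0$ and all Fourier coefficients of $\Lambda/(\Lambda+A)$ are positive. Then (HS) holds, and a direction carries a blocking state if and only if it carries a nondecreasing standing front. In particular, every direction carries a travelling front or a nondecreasing standing front.
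\end{theorem}

\begin{corollary}[see \S\ref{sec:hidden}]\label{cor:nnn}
Let $\Delta$ be the nearest neighbour Laplacian on $\Z^d$. Then Theorem \ref{thm:hidden} applies to $\D=\alpha\Delta-\beta\Delta^2$ whenever $\alpha,\beta>0$ and
\[
\alpha^2\ge4\beta\big(1+16d(2d-1)\beta\big).
\]
For $d=1$ this includes the fourth order stencil $h^{-2}(\Delta-\frac1{12}\Delta^2)$ for all $h^2\le\frac53$.
\end{corollary}

\section{The continuation of monostable fronts}\label{sec:cont}

In this section we assume (H$\gamma$), fix $\theta$ and study the family
\begin{equation}\label{eq:hom}
c\phi'=s\D_\theta\phi+g(\phi),\qquad c>0,\quad0\le s\le1 .
\end{equation}
A \emph{path} is a $C^2$-smooth choice of parameters $(s_\sigma,c_\sigma,g_\sigma)$ for $0\le\sigma\le1$, with $s_0=0$. Here $g_\sigma$ is either a fixed function that satisfies (Hg), or the cubic with a parameter $a_\sigma\in(0,\frac12]$. We drop the subscript $\sigma$ when this causes no confusion.

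\begin{proposition}\label{prop:cont}
Consider a path along which \eqref{eq:hom} has no travelling front. Then \eqref{eq:hom} has a monostable front at $\sigma=1$.
\end{proposition}

\subsection{Preliminaries}

We can write $\D_\theta\phi=\mathcal J\phi'$, in which
\[
[\mathcal Jf](\xi)=\sum_k\gamma_k\int_0^{k\cdot\theta}f(\xi+r)\,dr=\int_\R J(r)f(\xi+r)\,dr .
\]
The kernel $J$ is odd and has $\nrm{J}_{L^1}\le m_1$. Hence $\mathcal J$ is skew-symmetric on $L^2(\R)$, with norm at most $m_1$.

\begin{lemma}\label{lem:apriori}
There is a constant $M_*$, which depends only on $m_0$ and the family $g_\sigma$, so that each bounded solution of \eqref{eq:hom} has $\nrm{\phi}_\infty\le M_*$. If also $\phi'\in L^2$, then the limits $\phi(\pm\infty)$ exist, are zeroes of $g$ and satisfy
\begin{equation}\label{eq:energy}
c\nrm{\phi'}_{L^2}^2=W\big(\phi(-\infty)\big)-W\big(\phi(+\infty)\big).
\end{equation}
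\end{lemma}
\begin{proof}
The equation shows that $\phi'$ and $\phi''$ are bounded. Along a sequence on which $|\phi|$ tends to $M=\nrm{\phi}_\infty$, we therefore have $\phi'\to0$. This gives $|g(M)|\le2m_0M$ or $|g(-M)|\le2m_0M$, which bounds $M$.

If $\phi'\in L^2$, then $\phi'$ tends to zero at $\pm\infty$ by uniform continuity. The same then holds for $\mathcal J\phi'$ and hence for $g(\phi)$. Since $g$ has finitely many zeroes, the limits exist. Multiplying \eqref{eq:hom} by $\phi'$ and using $\ip{\phi',\mathcal J\phi'}=0$ yields \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:speed}
Any travelling front for \eqref{eq:hom} satisfies $4c^2\big(W(a)-W(0)\big)\le m_1^2W(0)$.
\end{lemma}
\begin{proof}
The identity \eqref{eq:energy} gives
\[
\nrm{c\phi'-g(\phi)}_{L^2}^2\le m_1^2\nrm{\phi'}_{L^2}^2=m_1^2W(0)/c .
\]
On the other hand, $(c\phi'-g(\phi))^2\ge-4cg(\phi)\phi'$. Integrating this over $\{0<\phi<a\}$ shows that the left-hand side above is at least $-4c\int_0^ag=4c(W(a)-W(0))$.
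\end{proof}

\subsection{Fredholm properties and compactness}

Pick a smooth function $H$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. For $v\in H^1(\R)$ we write $\phi=a_\sigma+(1-a_\sigma)H+v$ and define
\[
F(v,\sigma)=\Big(c_\sigma\phi'-s_\sigma\D_\theta\phi-g_\sigma(\phi),\ \Theta(\phi)\Big),\qquad
\Theta(\phi)=\int_\R\tanh(\xi)\,\phi'(\xi)^2\,d\xi .
\]
This is a $C^2$-map from $H^1\times[0,1]$ to $L^2\times\R$, and its zeroes are monostable fronts. The function $\tau\mapsto\Theta(\phi(\cdot+\tau))$ has a strictly negative derivative and changes sign. The condition $\Theta=0$ thus selects exactly one translate of each front.

\begin{lemma}[cf. \cite{FS}]\label{lem:fredholm}
The derivative $D_vF$ is Fredholm with index zero at every point. The map $F(\cdot,0)$ has exactly one zero, at which $D_vF$ is invertible.
\end{lemma}
\begin{proof}
Write $T=c\partial_\xi-s\D_\theta-g'(\phi):H^1\to L^2$. Let $T_-$ and $T_+$ be obtained by replacing $g'(\phi)$ with $g'(a)$ and $g'(1)$, respectively. Their symbols are $icz+sA(z\theta)-g'(e)$ with $e\in\{a,1\}$. These do not vanish for real $z$, because $c>0$, $A$ is real and $A(0)=0$. Hence $T_\pm$ are invertible.

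Set $H_+=H$ and $H_-=1-H$. The operators $TH_\pm-H_\pm T_\pm$ and $H_\pm T-T_\pm H_\pm$ are norm-convergent sums of shifts multiplied by continuous functions that vanish at infinity. They are therefore compact from $H^1$ to $L^2$. It follows that $\sum_\pm H_\pm T_\pm^{-1}$ and $\sum_\pm T_\pm^{-1}H_\pm$ are right and left inverses of $T$ up to compact operators.

So $T$ is Fredholm for all $s\in[0,1]$, with an index that is independent of $s$. At $s=0$, the solutions of the scalar ODE $Tv=0$ decay exponentially at both ends, while the nonzero solutions of its adjoint grow. In this case $T$ is surjective with a one-dimensional kernel. Hence $T$ has index one and $D_vF$ has index zero.

At $\sigma=0$ the equation reads $c\phi'=g(\phi)$, which has one heteroclinic orbit from $a$ to $1$. The kernel of $T$ is then spanned by $\phi'$, and $D\Theta(\phi)\phi'<0$.
\end{proof}

\begin{lemma}\label{lem:compact}
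In the setting of Proposition \ref{prop:cont}, the set $F^{-1}(0)$ is compact.
\end{lemma}
\begin{proof}
Consider zeroes $(v_n,\sigma_n)$ with $\sigma_n\to\sigma$ and profiles $\phi_n$. By Lemma \ref{lem:apriori}, these profiles and their first two derivatives are uniformly bounded, and $\nrm{\phi_n'}_{L^2}^2\to W(a)/c$. Fix $\eps>0$ that is smaller than $1-a$ along the whole path, and let $\xi_n$ be the largest point with $|\phi_n(\xi_n)-1|=\eps$.

After passing to a subsequence, $\phi_n(\cdot+\xi_n)$ converges in $C^1_{\rm loc}$ to a bounded solution $\psi$ with $\psi'\in L^2$. We have $|\psi(0)-1|=\eps$ and $|\psi-1|\le\eps$ on $[0,\infty)$. Thus $\psi(+\infty)=1$ and $\psi$ is not constant. The identity \eqref{eq:energy} excludes $\psi(-\infty)=1$, and our hypothesis excludes $\psi(-\infty)=0$. Hence $\psi(-\infty)=a$ and $\nrm{\psi'}_{L^2}^2=W(a)/c$.

Since the norms converge, we have $\phi_n'(\cdot+\xi_n)\to\psi'$ strongly in $L^2$. The condition $\Theta(\phi_n)=0$ now forces $\xi_n$ to be bounded. After translating $\psi$ and passing to a further subsequence, we obtain $\phi_n\to\psi$ locally uniformly and $\phi_n'\to\psi'$ in $L^2$.

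The equation $g_{\sigma_n}(\phi_n)=c_{\sigma_n}\phi_n'-s_{\sigma_n}\mathcal J\phi_n'$ shows that $g_{\sigma_n}(\phi_n)$ converges in $L^2$. These functions are uniformly Lipschitz, so they also converge uniformly. For large $R$ and $n$, they are therefore as small as we wish on $|\xi|\ge R$. By continuity, $\phi_n$ then stays close to $a_{\sigma_n}$ on $(-\infty,-R]$ and close to $1$ on $[R,\infty)$.

These zeroes are simple, so $|v_n|\le C|g_{\sigma_n}(\phi_n)|$ for $|\xi|\ge R$. The tails of $v_n$ are thus uniformly small in $L^2$, and $v_n$ converges in $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
We use two facts from \cite{Smale}. Fredholm maps are locally proper, and the regular values of a $C^2$-smooth Fredholm map of index one between separable Banach manifolds are dense. By Lemmas \ref{lem:fredholm} and \ref{lem:compact}, the set $F^{-1}(0)$ has an open neighbourhood $U\subset H^1\times[0,1]$ on whose closure $F$ is proper.

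Suppose that $F(\cdot,1)$ has no zero. For small $y$, the set $F^{-1}(y)\cap\overline U$ is then a compact subset of $U$ that avoids $\sigma=1$. By properness and the inverse function theorem, it meets $\sigma=0$ in exactly one point, at which $D_vF$ is invertible. If $y$ is a regular value, we obtain a compact one-dimensional manifold with a single boundary point. This is impossible.
\end{proof}

\section{Weighted estimates and invasion}\label{sec:invasion}

Throughout this section we assume (H$\gamma$), (Hg) and (HS), fix $M\ge1$ and consider states with $\nrm{u}_\infty\le M$. We write
\[
v=u-1,\qquad\Res(u)=\D u+g(u),\qquad\omega=\tfrac12(\lambda+\min A)>0 .
\]
Since $g'(1)\le-\lambda$, we can pick $\eps_0\in(0,1-a)$ so that $vg(1+v)\le(\omega-\lambda)v^2$ for $|v|\le\eps_0$. We call
\[
\mathcal B=\{j\in\Z^d:|v_j|>\eps_0\}
\]
the set of \emph{bad sites}.

For $L\ge2$, let $\chi_j$ be the positive multiple of $\exp\big(-L^{-1}\sum_i|j_i|\big)$ that has $\sum_j\chi_j^2=1$. This defines the probability measure $\pi(E)=\sum_{j\in E}\chi_j^2$. Norms and inner products without subscripts refer to $\ell^2(\Z^d)$. The letter $C$ denotes constants that may depend on $\gamma$, $g$ and $M$, but not on $u$ or $L$.

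The main step towards Theorem \ref{thm:invasion} is the following bound. What matters is that its right-hand side grows more slowly than $L^2$.

\begin{proposition}\label{prop:gradient}
Suppose that there are no blocking states. Then there is $\delta>0$ so that for all sufficiently large $L$ and all $u$ with $\nrm{\chi v}\le\delta$ we have
\[
\nrm{\chi v}^2\le CL\nrm{\chi\Res(u)}^2 .
\]
\end{proposition}

\subsection{Preliminaries}

The commutator $\mathcal Cv=\D(\chi v)-\chi\D v$ is given by
\[
[\mathcal Cv]_j=\sum_k\gamma_k(\chi_{j+k}-\chi_j)v_{j+k}.
\]
Since $|\chi_{j+k}-\chi_j|\le(e^{\sqrt d|k|/L}-1)\chi_{j+k}$, the condition (H$\gamma$) implies for large $L$ that
\begin{equation}\label{eq:comm}
\nrm{\mathcal Cv}\le CL^{-1}\nrm{\chi v}.
\end{equation}

\begin{lemma}\label{lem:coercive}
For all sufficiently large $L$ we have $\nrm{\chi v}^2\le C\big(\nrm{\chi\Res(u)}^2+\pi(\mathcal B)\big)$.
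\end{lemma}
\begin{proof}
Using $\ip{\D w,w}\le-(\min A)\nrm{w}^2$, the choice of $\eps_0$ and \eqref{eq:comm}, we find
\begin{align*}
\ip{\chi\Res(u),\chi v}&=\ip{\D(\chi v),\chi v}-\ip{\mathcal Cv,\chi v}+\sum_j\chi_j^2v_jg(1+v_j)\\
&\le(-\omega+CL^{-1})\nrm{\chi v}^2+C\pi(\mathcal B).
\end{align*}
The claim follows from Young's inequality.
\end{proof}

\begin{corollary}\label{cor:half}
Let $u\not\equiv1$ be a bounded stationary solution that has no bad sites in the half-space $j\cdot\theta>1$. Then $u$ is a blocking state in the direction $\theta$.
\end{corollary}
\begin{proof}
Fix a large $L$ and apply Lemma \ref{lem:coercive} to the translate $u_{p+\cdot}$. This gives
\[
\chi_0^2v_p^2\le C\pi\big(\{j:j\cdot\theta\le1-p\cdot\theta\}\big),
\]
which tends to zero as $p\cdot\theta\to\infty$.
\end{proof}

\subsection{Dissipation at the interface}

\begin{lemma}\label{lem:ball}
Suppose that there are no blocking states. Then there is an integer $N\ge1$ with the following property. If there are no bad sites within distance $N$ of $p\in\Z^d$, and $|\Res(u)|\le1/N$ at all sites within distance $2N$ of $p$, then there are no bad sites within distance $N+1$ of $p$.
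\end{lemma}
\begin{proof}
Otherwise there is a counterexample $(u^N,p_N)$ for each $N$. After a translation, the origin is a bad site and $N<|p_N|\le N+1$. Passing to a subsequence, we may assume that $p_N/|p_N|\to\theta$ and that $u^N\to u$ pointwise. By dominated convergence $u$ is stationary, and $|u_0-1|\ge\eps_0$.

If $j\cdot\theta>1$, then $|j-p_N|=|p_N|-j\cdot\theta+o(1)\le N$ for large $N$. Hence $j$ is not a bad site for $u$. Corollary \ref{cor:half} now produces a blocking state.
\end{proof}

For $\Omega\subset\Z^d$, let $\partial\Omega$ be the set of sites in $\Omega$ that have a nearest neighbour outside $\Omega$. The next estimate is an elementary case of the tensorization of Cheeger inequalities; see \cite{BH}.

\begin{lemma}\label{lem:cheeger}
For all $L\ge2$ and $\Omega\subset\Z^d$ we have $\pi(\Omega)\pi(\Omega^c)\le2dL\,\pi(\partial\Omega)$.
\end{lemma}
\begin{proof}
The measure $\pi$ is the product of $d$ copies of a measure $\pi_1(n)\propto e^{-2|n|/L}$ on $\Z$. We have $\sum_{n\ge0}e^{-2n/L}\le1+L/2\le L$. Telescoping from the origin therefore gives
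\[
\sum_n\pi_1(n)|f(n)-f(0)|\le L\sum_n\min\{\pi_1(n),\pi_1(n+1)\}\,|f(n+1)-f(n)|
\]
for any $f:\Z\to\R$.

Let $X$ and $Y$ be independent with law $\pi$. We pass from $X$ to $Y$ one coordinate at a time, and use the inequality above twice in each step. This yields
\[
2\pi(\Omega)\pi(\Omega^c)=\mathbb E\,|\mathbf 1_\Omega(X)-\mathbf 1_\Omega(Y)|
\le2L\sum_{\substack{j\in\Omega,\ j'\notin\Omega\\|j-j'|=1}}\chi_j^2\le4dL\,\pi(\partial\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
Take $N$ from Lemma \ref{lem:ball}, and let $\Omega$ be the set of sites whose distance to $\mathcal B$ exceeds $N$. Over distances up to $2N$, the weight $\chi$ changes by a factor that is bounded uniformly in $L\ge2$. Hence
\[
\pi(\Omega^c)\le C\pi(\mathcal B)\le C\nrm{\chi v}^2\le\tfrac12,
\]
provided that $\delta$ is small.

By Lemma \ref{lem:ball}, each $p\in\partial\Omega$ lies within distance $2N$ of a site at which $|\Res(u)|>1/N$. This shows that $\pi(\partial\Omega)\le C\nrm{\chi\Res(u)}^2$. Lemma \ref{lem:cheeger} now gives
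\[
\pi(\mathcal B)\le\pi(\Omega^c)\le CL\nrm{\chi\Res(u)}^2,
\]
and it remains to apply Lemma \ref{lem:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invasion}]
A suitable translate of a blocking state satisfies the conditions on $u(0)$ in (ii), but not \eqref{eq:spread}. Hence (ii) implies (i).

Now assume (i), and increase $M$ so that $\pm g(\pm M)<-2m_0(M+1)$. As long as $\nrm{u(t)}_\infty\le M+1$, no component of $u$ can leave $[-M,M]$. By continuity, the solution is global and $\nrm{u(t)}_\infty\le M$. Consider the localized energy
\[
\mathcal E=-\tfrac12\ip{\D(\chi v),\chi v}+\sum_j\chi_j^2W(u_j).
\]
The definitions of $\lambda$ and $\omega$ give $\omega\nrm{\chi v}^2\le\mathcal E\le C\nrm{\chi v}^2$. Using $\dot u=\Res(u)$ and \eqref{eq:comm}, we compute
\[
\dot{\mathcal E}=-\nrm{\chi\Res(u)}^2-\ip{\mathcal Cv,\chi\Res(u)}\le-\tfrac12\nrm{\chi\Res(u)}^2+CL^{-2}\mathcal E .
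\]
While $\mathcal E\le\omega\delta^2$, Proposition \ref{prop:gradient} applies and yields
\[
\dot{\mathcal E}\le\Big(-\frac1{CL}+\frac C{L^2}\Big)\mathcal E .
\]

We fix $L$ so large that the factor in brackets equals $-2\mu$ for some $\mu>0$. Next we choose $\eps$ small and $R$ large, so that the conditions on $u(0)$ imply $\mathcal E(0)<\omega\delta^2$. Then $\mathcal E(t)\le\omega\delta^2e^{-2\mu t}$ for all $t\ge0$. Consequently $|v_j(t)|\le\delta\chi_j^{-1}e^{-\mu t}$, which is \eqref{eq:spread} with $\nu=\sqrt d/L$ and $c_*=\mu/\nu$.

Finally, let $\phi$ be a travelling or monostable front with speed $c$, and take $M=M_*$ from Lemma \ref{lem:apriori}. For large $\xi_0$, the bound \eqref{eq:spread} applies to $u_j(t)=\phi(\xi_0+j\cdot\theta+ct)$. Suppose that $c<c'<c_*$ and let $j(t)$ be a site closest to $-c't\theta$. Then $u_{j(t)}(t)$ tends to $1$ by \eqref{eq:spread}, but it also tends to $\phi(-\infty)\neq1$. Hence $c\ge c_*$.
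\end{proof}

\section{The existence of travelling fronts}\label{sec:fronts}

If no direction is blocked, then Theorem \ref{thm:invasion} already excludes slow monostable fronts. For Theorem \ref{thm:front} we need the same conclusion from information on a single direction. We keep the assumptions and notation of \S\ref{sec:invasion}, with $M=M_*$.

\begin{proposition}\label{prop:slow}
Suppose that there is no blocking state in the direction $\theta$. Then there is $c_0>0$ so that no monostable front in this direction has a speed $c\le c_0$.
\end{proposition}

\begin{lemma}\label{lem:direction}
In the setting of Proposition \ref{prop:slow}, there is an integer $N\ge1$ with the following property. If $\nrm{u}_\infty\le M_*$, if $|\Res(u)_j|\le1/N$ for all $|j|\le N$, and if no site with $|j|\le N$ and $j\cdot\theta>1$ is bad, then $|u_0-1|<\eps_0/2$.
\end{lemma}
\begin{proof}
A pointwise limit of counterexamples with $N\to\infty$ is stationary, has $|u_0-1|\ge\eps_0/2$ and has no bad sites with $j\cdot\theta>1$. By Corollary \ref{cor:half} it is a blocking state in the direction $\theta$.
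\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $\phi$ be a monostable front with speed $c$, so that $\nrm{\phi'}_{L^2}^2=W(a)/c$. For each $\xi\in\R$, the state $u_j=\phi(\xi+j\cdot\theta)$ has $\Res(u)_j=c\phi'(\xi+j\cdot\theta)$. With $N$ as in Lemma \ref{lem:direction}, we define
\[
\mathcal A=\big\{\xi:|c\phi'(\xi+j\cdot\theta)|>1/N\text{ for some }|j|\le N\big\}.
\]
Chebyshev's inequality bounds its measure by $|\mathcal A|\le C_1c$, where $C_1=(2N+1)^dN^2W(a)$. We also introduce the sets
\[
B=\{|\phi-1|>\eps_0\},\qquad B'=\{|\phi-1|\ge\eps_0/2\},\qquad
\Sigma_1=\{j\cdot\theta:|j|\le N,\ j\cdot\theta>1\}.
\]
Lemma \ref{lem:direction} states that
\begin{equation}\label{eq:step}
\xi\in B'\setminus\mathcal A\quad\Longrightarrow\quad\xi+r\in B\text{ for some }r\in\Sigma_1 .
\end{equation}

Set $\ell=2C_1c$ and assume that $\ell<1$. The set $B'$ is closed, bounded from above and contains a left half-line. There is thus a largest $\xi_*$ for which $I=[\xi_*-\ell,\xi_*]$ lies in $B'$.

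If $\xi\in B$ and $\xi>\xi_*$, then $[\xi-\ell,\xi]$ contains a point outside $B'$. Hence $\phi$ varies by at least $\eps_0/2$ on this interval, and
\[
\int_{\xi-\ell}^{\xi}(\phi')^2\ge\frac{\eps_0^2}{4\ell}.
\]
It follows that a subset of $B\cap(\xi_*,\infty)$ with mutual distances larger than one has at most
\[
\frac{4\ell}{\eps_0^2}\cdot\frac{W(a)}c=\frac{8C_1W(a)}{\eps_0^2}=:n_*
\]
elements. This number does not depend on $c$.

Now start from any $\xi\in I$ and apply \eqref{eq:step} repeatedly. Each step moves more than one unit to the right and lands in $B\cap(\xi_*,\infty)$. After at most $n_*$ steps we must therefore be at a point of $\mathcal A$. Writing $\Sigma$ for the set of sums of at most $n_*$ elements of $\Sigma_1$, including the empty sum, we have shown that
\[
I\subset\bigcup_{r\in\Sigma}(\mathcal A-r).
\]
The set $\Sigma$ is finite and independent of $c$. For small $c$ the intervals $I+r$ with $r\in\Sigma$ are hence disjoint, which leads to the contradiction
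\[
\ell\le\sum_{r\in\Sigma}|(I+r)\cap\mathcal A|\le|\mathcal A|\le\ell/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Suppose that there is no blocking state in the direction $\theta$, and take $c_0$ from Proposition \ref{prop:slow}. Pick $c_1>c_0$ that violates the bound in Lemma \ref{lem:speed}. Consider the path that first raises $s$ from $0$ to $1$ at $c=c_1$, and then lowers $c$ to $c_0$ at $s=1$, parametrized smoothly.

There is no monostable front at the end of this path. By Proposition \ref{prop:cont}, there is a travelling front somewhere along it. Lemma \ref{lem:speed} excludes the first leg, so this front has $s=1$ and solves \eqref{eq:mfde}.
\end{proof}

\section{Criteria for blocking}\label{sec:cubic}

From now on $g$ is the cubic. We prove Theorems \ref{thm:cubic} and \ref{thm:hidden}, and conclude with an example that separates blocking states from standing fronts.

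\subsection{Elliptic coefficients}\label{sec:elliptic}

Here we assume (HE) and write $m_*=\sum_k|k|^2e^{\tilde\eta|k|/2}|\bar\gamma_k|$. The following estimate does not involve the size of the solution, which allows us to work uniformly in $h$.

\begin{lemma}\label{lem:ims}
Let $u$ be a bounded stationary solution and write $y=1-u$. Let $\zeta\in\ell^2$ be positive, and suppose that $\log\zeta$ has Lipschitz constant $\varrho\le\tilde\eta/2$. Then for $w=\zeta y$ and any unit vector $e\in\Z^d$ we have
\begin{equation}\label{eq:ims}
S:=Dh^{-2}\nrm{w_{\cdot+e}-w}^2+\tfrac12\nrm{(1-y)w}^2\le\tfrac12\big(a^2+m_*\varrho^2h^{-2}\big)\nrm{w}^2 .
\end{equation}
\end{lemma}
\begin{proof}
We multiply the equation $\D y=y(1-y)(1-a-y)$ by $\zeta^2y$ and sum. Using the symmetry of $\gamma$, we obtain
\[
-\ip{\D w,w}+\sum_jw_j^2(1-y_j)(1-a-y_j)=\tfrac12\sum_{j,k}\gamma_k(\zeta_{j+k}-\zeta_j)^2y_jy_{j+k}.
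\]
By (HE), the first term is at least $Dh^{-2}\nrm{w_{\cdot+e}-w}^2$. For the second term we use
\[
(1-y)(1-a-y)\ge\tfrac12(1-y)^2-\tfrac12a^2 .
\]
Finally, $(\zeta_{j+k}-\zeta_j)^2\le\varrho^2|k|^2e^{\varrho|k|}\zeta_j\zeta_{j+k}$, so the right-hand side is at most $\frac12m_*\varrho^2h^{-2}\nrm{w}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}(i)]
Write $a_*=\kappa\min\{1,h^{-1}\}$ and $\ell=(ha_*)^{-1}\ge\kappa^{-1}$. Suppose that $a\le a_*$ and that $u$ is a blocking state in the direction $\theta$. After a translation, the set $B=\{j:y_j\ge\frac12\}$ lies in the half-space $j\cdot\theta\le0$. Pick a unit vector $e\in\Z^d$ with $e\cdot\theta\ge d^{-1/2}$ and set
\[
\zeta_j=\exp\Big(-\ell^{-1}\big(2\sqrt d\,|j\cdot\theta|+|j|\big)\Big).
\]
For small $\kappa$, Lemma \ref{lem:ims} gives $S\le\vartheta\nrm{w}^2$ with $\vartheta=C_*a_*^2\le\frac1{16}$, where $C_*$ depends only on $\bar\gamma$.

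Write $Z=\sum_{j\in B}\zeta_j^2$. At sites with $y_j\notin[\frac12,\frac32]$ we have $w_j^2\le4(1-y_j)^2w_j^2$. The other sites lie in $B$ and have $w_j^2\le\frac94\zeta_j^2$. Hence $\nrm{w}^2\le8S+\frac94Z$, which yields
\begin{equation}\label{eq:upper}
\nrm{w}^2\le\tfrac92Z,\qquad S\le\tfrac92\vartheta Z .
\end{equation}
In particular $Z>0$, because $u\not\equiv1$.

Let $B_0$ be the set of $j\in B$ with $j+ne\notin B$ for all $n\ge1$. Each line parallel to $e$ that meets $B$ contains exactly one such site. For $j\in B_0$ and $n\ge0$ we have $\zeta_{j-ne}\le e^{-n/\ell}\zeta_j$, so that
\[
Z\le\ell\sum_{j\in B_0}\zeta_j^2 .
\]

Now fix $j\in B_0$ and write
\[
X^2=\sum_{n\ge0}(w_{j+(n+1)e}-w_{j+ne})^2,\qquad Y^2=\sum_{n\ge1}w_{j+ne}^2 .
\]
Telescoping and the Cauchy--Schwarz inequality give
\[
\tfrac14\zeta_j^2\le w_j^2\le X^2+2XY\le q^{-1}\big(Dh^{-2}X^2+\tfrac18Y^2\big),\qquad
q=\frac{Dh^{-2}}{1+\sqrt{8D}\,h^{-1}} .
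\]
The sites that contribute to $Y$ have $\frac12(1-y)^2\ge\frac18$. Summing over $B_0$ therefore shows that $S\ge qZ/(4\ell)$. Comparing this with \eqref{eq:upper}, we arrive at
\[
\frac D{1+\sqrt{8D}}\min\{h^{-1},h^{-2}\}\le q\le18\vartheta\ell=18C_*\kappa\min\{h^{-1},h^{-2}\}.
\]
This is false if $\kappa$ is sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}(ii)]
We use the standard weak coupling argument, cf. \cite{Keener}. On the intervals $|u-b|\le a/4$ with $b\in\{0,1\}$ we have $g'\le-a/4$. Thus $g$ has inverse branches $G_b$ on $[-a^2/16,a^2/16]$, with $G_b(0)=b$ and Lipschitz constant $4/a$.

Write $b(\xi)=\mathbf 1_{[0,\infty)}(\xi)$, and consider the complete metric space of functions $\phi$ that satisfy \eqref{eq:limits} and $|\phi-b|\le a/4$. These functions have $|\D_\theta\phi|\le2m_0$. If $m_0\le a^2/32$, then the map
\[
\phi\mapsto\Big(\xi\mapsto G_{b(\xi)}\big(-[\D_\theta\phi](\xi)\big)\Big)
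\]
preserves this space and has Lipschitz constant $8m_0/a<1$. Its fixed point is a standing front. We can hence take $K^2=32\sum_k|\bar\gamma_k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}(iii)]
By item (i) and Theorem \ref{thm:invasion}, there is $c_h>0$ so that no monostable front at $a=a_*$ has a speed $c\le c_h$. Fix such a speed. Consider the path that first raises $s$ from $0$ to $1$ at $a=\frac12$, and then lowers $a$ to $a_*$.

Proposition \ref{prop:cont} provides a travelling front on this path. At $a=\frac12$ we have $W(0)=0$, so \eqref{eq:energy} shows that this front must have $a<\frac12$ and $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}(iv)]
Suppose that there are blocking states for a sequence $h\to0$. By reflection we may take $\theta=1$. Since $\min A=0$, the constant $\eps_0$ can be chosen independently of $h$. Each blocking state has a bad site by Lemma \ref{lem:coercive}, and we move the last one to the origin.

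We apply Lemma \ref{lem:ims} with $\zeta_j=e^{-h|j-p|}$ for arbitrary $p\in\Z$. The quartic term in $S$ absorbs the right-hand side of \eqref{eq:ims}, which gives
\[
h^{-2}\nrm{w_{\cdot+1}-w}^2+\nrm{w}^2\le C\nrm{\zeta}^2\le Ch^{-1}.
\]
The piecewise linear interpolants on the grid $h\Z$ are hence bounded in $H^1(x,x+1)$, uniformly in $x$ and $h$. A subsequence converges locally uniformly to a bounded function $U$. Summation against test functions shows that
\[
D_*U''+g(U)=0,\qquad D_*=\tfrac12\sum_kk^2\bar\gamma_k\ge D .
\]

We have $|U(0)-1|=\eps_0$ and $|U-1|\le\eps_0$ on $[0,\infty)$. On this half-line, the bounded function $z=(U-1)^2$ satisfies $D_*z''\ge\lambda z$. Hence $U(+\infty)=1$, and therefore $\frac12D_*(U')^2=W(U)$ on $\R$. Since $W$ vanishes only at $1$, the function $U$ is strictly monotone and $|U'|$ is bounded away from zero on $(-\infty,0]$. This contradicts its boundedness.
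\end{proof}

\subsection{Positive resolvents}\label{sec:hidden}

We now work in the setting of Theorem \ref{thm:hidden}. The use of a hidden order structure for stationary solutions is familiar from the extended Fisher--Kolmogorov equation; see for example \cite{BoH}.

Let $P_k>0$ be the Fourier coefficients of $\Lambda/(\Lambda+A)$. They are even and sum to one, and they decay exponentially because $A$ is analytic. In particular $\Lambda/(\Lambda+A)\le1$, so that $A\ge0$ and (HS) holds. We write
\[
[Pu]_j=\sum_kP_ku_{j+k},\qquad[P_\theta\phi](\xi)=\sum_kP_k\phi(\xi+k\cdot\theta),\qquad f(u)=u+\Lambda^{-1}g(u).
\]
A bounded state is stationary if and only if $u=Pf(u)$. The function $f$ is strictly increasing on the interval $I_\Lambda=\{u:-g'(u)\le\Lambda\}$, which contains $[0,1]$.

\begin{lemma}\label{lem:range}
Every blocking state satisfies $0\le u\le1$ and $\inf u\le a$.
\end{lemma}
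\begin{proof}
Write $u_+=\sup u$ and $u_-=\inf u$, so that $u_-<u_+$. Evaluating the stationary equation at sites where $u$ approaches these values gives
\[
-g(u_+)\le m_-(u_+-u_-),\qquad g(u_-)\le m_-(u_+-u_-).
\]
In the variable $x=u-(1+a)/3$ we have $g'=p-3x^2$, where $p=(1-a+a^2)/3\le\frac13$. Adding the two inequalities and dividing by $u_+-u_-$, we find
\[
\tfrac34x_\pm^2\le x_+^2+x_+x_-+x_-^2\le p+2m_- .
\]
Hence $-g'(u_\pm)\le3p+8m_-\le\Lambda$, so the range of $u$ lies in $I_\Lambda$.

The equation $u=Pf(u)$ now implies $g(u_+)\ge0\ge g(u_-)$. Since $u_+\ge1$, this forces $u_+=1$. Then $u_-<1$, which forces $u_-\in[0,a]$.
\end{proof}

\begin{lemma}\label{lem:sub}
There is a finitely supported $\underline u:\Z^d\to[0,1)$ with $\underline u\le Pf(\underline u)$ and $\max\underline u>a$.
\end{lemma}
\begin{proof}
Write $\Phi(r)=\int_0^rf^{-1}$ for $r\in[0,1]$, and minimize
\[
\mathcal F(w)=\sum_j\Phi(w_j)-\tfrac12\ip{Pw,w}
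\]
over all $w:\Z^d\to[0,1]$ that are supported in a large cube $Q$. We have $\Phi(1)=\frac12-\Lambda^{-1}W(0)$ and $\ip{P\mathbf 1_Q,\mathbf 1_Q}=|Q|(1+o(1))$, so the minimum is negative.

If $w\le a$ everywhere, then $\Phi(w_j)\ge\frac12w_j^2$ and hence $\mathcal F(w)\ge0$. The minimizer therefore has $\max w>a$. Varying one coordinate downwards shows that $f^{-1}(w_j)\le[Pw]_j<1$ at every site. We can thus take $\underline u=f^{-1}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
In view of Theorem \ref{thm:front}, we only have to turn a blocking state $u$ into a nondecreasing standing front. The function
\[
\overline\phi(\xi)=\inf\{u_j:j\cdot\theta\ge\xi\}
\]
is nondecreasing, with $\overline\phi(-\infty)=\inf u$ and $\overline\phi(+\infty)=1$. Taking the infimum in $u=Pf(u)$ shows that $\overline\phi\ge P_\theta f(\overline\phi)$.

We claim that $\inf u<a$. Otherwise $g(\overline\phi)\ge0$ and
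\[
\overline\phi-P_\theta\overline\phi\ge\Lambda^{-1}P_\theta g(\overline\phi)\ge0 .
\]
The left-hand side has integral zero, because $P$ is even with a finite first moment and $\overline\phi$ is monotone and bounded. Hence $g(\overline\phi)=0$ almost everywhere, so that $u_j=1$ at some site. Since all $P_k$ are positive, this forces $u\equiv1$. The claim follows.

The iterates of $\overline\phi$ under the order preserving map $P_\theta f$ decrease to a nondecreasing function $\phi:\R\to[0,1]$ with $\phi=P_\theta f(\phi)$. This function solves \eqref{eq:mfde} with $c=0$, and its limits are zeroes of $g$. Since $\phi\le\overline\phi$, we have $\phi(-\infty)=0$.

For large $\xi_0$, the function from Lemma \ref{lem:sub} satisfies $\underline u_j\le\overline\phi(\xi_0+j\cdot\theta)$ for all $j$. The iteration preserves this inequality. Hence $\phi$ exceeds $a$ somewhere, and $\phi(+\infty)=1$.
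\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nnn}]
Expanding $\Delta^2$ shows that $m_-=2d(2d-1)\beta$. The choice $\Lambda=\alpha^2/(4\beta)$ hence satisfies $\Lambda\ge1+8m_-$, and it gives
\[
\Lambda-\D=\beta\Big(\frac\alpha{2\beta}-\Delta\Big)^2 .
\]
By the Neumann series, the inverse of each factor has a strictly positive kernel.
\end{proof}

\subsection{Blocking without standing fronts}

\begin{lemma}\label{lem:example}
Let $d=1$, with $\gamma_{\pm1}=-a^2$, $\gamma_{\pm2}=a^2$ and $\gamma_k=0$ otherwise. If $a>0$ is sufficiently small, then (HS) holds and there is a blocking state, but there is no standing front.
\end{lemma}
\begin{proof}
We have $A\ge-4a^2$, while the formula
\[
W(u)=\tfrac1{12}(1-u)^2\big(3u^2+(2-4a)u+1-2a\big)
\]
shows that $\lambda\to\frac19$ as $a\to0$. This verifies (HS).

Set $b_0=0$ and $b_j=1$ for $j\ne0$, so that $[\D b]_0=0$ and $|\D b|\le a^2$. Consider the states with $\nrm{u-b}_\infty\le2a^2$ that tend to $1$ at infinity. They satisfy $|\D u-\D b|\le16a^4$.

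We use the inverse branches from the proof of Theorem \ref{thm:cubic}(ii). The branch $G_0$ has Lipschitz constant $4/a$. For small $a$, the branch $G_1$ extends to $[-2a^2,2a^2]$ with Lipschitz constant $\frac32$. The map $u\mapsto\big(G_{b_j}(-[\D u]_j)\big)_j$ therefore preserves our set of states and is a contraction. Its fixed point is a blocking state.

Conversely, the argument in Lemma \ref{lem:apriori} shows that bounded stationary solutions are bounded uniformly in small $a$. They thus have $g(u_j)=O(a^2)$, so each $u_j$ is either $O(a)$ or $1+O(a^2)$. If $u$ had the limits \eqref{eq:limits}, there would be a first site $p$ of the second kind. At this site we would obtain
\[
0=[\D u]_{p-2}+g(u_{p-2})\ge a^2-\tfrac14a^2+O(a^3),
\]
which is impossible.
\end{proof}

\end{document}
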